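\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\MI}{\mathrm{MI}}
\DeclareMathOperator{\len}{len}

\begin{document}

\begin{center}
\bf \Large Scoring Shortest and Modal Intervals: \\ Simple Proofs via Limits and Ties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Brehmer and Gneiting proved that the shortest prediction interval is not
elicitable, and that zero-one loss is essentially the only strictly
consistent scoring function for the modal interval. We give short proofs
of both results, each covering count data and real-valued data at once.
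The first takes a limit along a line of mixtures. The second evaluates
the score at two kinds of distributions under which correct reports tie.
In combination, the two arguments also show that the shortest interval is
not elicitable relative to finite Gaussian mixtures, a case that had been
left open.
\end{abstract}

\section{Introduction}

An interval forecast should be short and should be likely to contain the
outcome. Fixing the coverage and minimizing the length leads to the
shortest interval, while fixing the length and maximizing the coverage
leads to the modal interval. To rank forecasts of either type, one needs
a loss function whose expectation is minimized precisely by the correct
reports \citep{Gneit2011}. \citet{Askan2018} asked whether such a function
exists for the shortest interval.

\citet{BG2021}, henceforth BG, gave a negative answer for broad classes of
distributions (their Theorems~3.5 and~3.8).\footnote{Numbers refer to the
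arXiv version dated October 23, 2020.} For the modal interval they showed
that there is exactly one such function, up to equivalence (their
Theorems~3.9 and~3.10), extending work of \citet{LS2009} and
\citet{Gneit2017} on the mode. BG do not designate a single main theorem,
and so we prove both results at full strength. We do not revisit their
results on the equal-tailed interval, which concern scores of a prescribed
form and reduce quickly to functional equations.

For the shortest interval, BG use two criteria. Count data are handled by
the refined convex level sets property of \citet{Fiss2021}, and densities
by a set-valued version of a criterion of \citet{BS2019}. We replace both
by one passage to the limit. The larger saving is for the modal interval.
Here BG argue by contradiction in three steps, constructing perturbed
families of mixtures and comparing the points at which the optimal report
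switches, and they only sketch the case of densities. We read off the
score directly from uniform distributions.

Section~\ref{sec:scoring} fixes terminology. Section~\ref{sec:intervals}
states the two results, followed by an extension to Gaussian mixtures on
which they do not depend. Section~\ref{sec:discussion} comments on the
scope of the arguments, and the Appendix contains all proofs.

\section{Scoring functions and elicitability} \label{sec:scoring}

The outcome $Y$ takes values in $\sO = \nat_0$ or $\sO = \real$, and its
distribution belongs to a class $\cF$. We regard distributions as
measures, so that $F(I)$ is the probability of $I$. A functional $T$
assigns to each $F \in \cF$ a nonempty set $T(F)$ of \textit{correct}
reports in an action domain $\sA$. A \textit{scoring function} is a map
$S : \sA \times \sO \to \real$ such that each $S(x,\cdot)$ is
$\cF$-integrable, that is, integrable under every member of $\cF$. A report
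is \textit{optimal} under $F$ if it minimizes $x \mapsto \E_F S(x,Y)$.

The function $S$ is \textit{consistent} for $T$ if, for every $F \in \cF$,
all correct reports are optimal. In particular, any two correct reports
tie in expected score. It is \textit{strictly consistent} if in addition
all optimal reports are correct, and $T$ is \textit{elicitable} if such an
$S$ exists. The functions $\gamma S(x,y) + h(y)$, with $\gamma > 0$ and
$\cF$-integrable $h$, are called \textit{equivalent} to $S$.

\section{Two types of intervals} \label{sec:intervals}

All intervals that serve as reports are closed and have endpoints in $\sO$.

\subsection{Shortest interval (SI)}

Fix $\alpha \in (0,1)$ and put $p = 1 - \alpha$. The set $\SI_\alpha(F)$ of
\textit{shortest intervals} consists of those $I$ for which
\begin{equation} \label{eq:SI}
F(I) \ge p, \qquad \text{and} \qquad F(J) < p
\ \text{ whenever } \len(J) < \len(I).
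\end{equation}
We write $\len(\SI_\alpha(F))$ for their common length.

\begin{theorem} \label{th:SI}
The functional $\SI_\alpha$ is not elicitable relative to $\cF$ in either
of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\sO = \nat_0$, and for some $k \in \nat_0$ the class $\cF$ contains
  all unimodal distributions with mode $k$.
\item $\sO = \real$, and $\cF$ contains the location-scale family of a
  distribution $F$ and its finite mixtures, where for some $a < b$ and
  $\delta > 0$
  \begin{equation} \label{eq:jump}
  [a,b] \in \SI_\alpha(F), \qquad
  \len(\SI_\beta(F)) \ge b - a + \delta \ \text{ for all } \beta \in (0,\alpha).
  \end{equation}
\end{enumerate}
\end{theorem}

Part~(i) is Theorem~3.5 of BG, with $k = 0$ now allowed. Part~(ii) contains
their Theorem~3.8. Indeed, their Condition~3.7 implies~\eqref{eq:jump} with
$\delta = \varepsilon/2$, and it further asks for a density, a unique
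shortest interval, and no mass in $(b, b+\varepsilon]$.

The idea of the proof is that expected scores cannot distinguish $F(J) < p$
from $F(J) \le p$ in~\eqref{eq:SI}, because optimality survives limits of
mixtures. Closedness of level sets is a standard feature of elicitable
functionals \citep{LS2009}. The mixture that we use in part~(ii) is that
of BG, who build on an example of \citet{FK2019}.

\subsection{Modal interval (MI)}

On $\sO = \nat_0$ fix an integer $k \ge 0$, let $\nu$ be counting measure,
and call the intervals $[x, x+k]$ \textit{windows}. On $\sO = \real$ fix
$c > 0$, let $\nu$ be Lebesgue measure, and let the windows be the
intervals $[x-c, x+c]$. In both cases $x$ ranges over $\sO$. The reports
are the windows, and $\MI(F)$ is the set of \textit{modal} windows, namely,
those of largest probability under $F$. Identifying a window with $x$ turns
$\MI$ into the lower endpoint functional $l_k$ or the midpoint functional
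$m_c$ of BG. The zero-one loss $-\mathbf{1}(y \in I)$ is plainly strictly
consistent for $\MI$.

\begin{theorem} \label{th:MI}
Let $\cF$ contain all distributions with bounded support that have a
density with respect to $\nu$, and let $S$ be consistent for $\MI$. Then
there are a constant $\gamma \ge 0$ and an $\cF$-integrable function $h$
such that, for every window $I$,
\[
S(I,y) = h(y) - \gamma \, \mathbf{1}(y \in I)
\qquad \text{for $\nu$-almost all } y.
\]
If $S$ is strictly consistent, then $\gamma > 0$.
\end{theorem}

Counting measure has no nonempty null sets, so on $\nat_0$ a strictly
consistent score is equivalent to zero-one loss. On $\real$ it agrees
almost everywhere with such a score. These are Theorems~3.9 and~3.10 of BG.

Our proof first shows that the score is independent of the report outside
the reported window, and then that the remainder is constant inside it.
This outline is due to BG, but we establish each claim by a single tie.
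The first tie adapts a device of \citet[Lemma~2]{HF2022}, who compare
uniform distributions on nested intervals to prove that the mode is not
elicitable relative to unimodal densities.

\subsection{Shortest interval for Gaussian mixtures}

Condition~\eqref{eq:jump} fails when $F$ has a strictly positive density,
and BG pose the case of Gaussian mixtures as an open problem. To our
knowledge the following answer is new.

\begin{theorem} \label{th:Gauss}
If $\cF$ contains all finite mixtures of nondegenerate Gaussian
distributions, then $\SI_\alpha$ is not elicitable relative to $\cF$.
\end{theorem}

The proof follows the strategy of \citet{HF2022}, in that it passes to
limits outside $\cF$, where ties are plentiful.

\section{Discussion} \label{sec:discussion}

The proof of Theorem~\ref{th:MI} uses only that the windows are bounded,
that they have equal positive measure, and that any two of them are far
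from a common third. It therefore applies without change to the translates
of any bounded Borel set of positive volume in $\real^d$, such as modal
balls or boxes.

Like BG, we require expected scores to be finite, and the limit in the
proof of Theorem~\ref{th:SI} relies on this. \citet{Fiss2021} obtain a
related impossibility result that admits infinite scores, for a different
class of distributions. Our theorems do not subsume it.

\section*{Appendix: Proofs}

\subsection*{Proof of Theorem \ref{th:SI}}

Call $I$ \textit{weakly shortest} for $F$ if $F(I) \ge p$ and $F(J) \le p$
for every shorter $J$. Suppose that $I$ is shortest for $G$, that it is
weakly shortest but not shortest for $F$, and that $\cF$ contains
$F_\lambda = \lambda G + (1-\lambda) F$ for all $\lambda \in [0,1]$. For
$\lambda > 0$ the interval $I$ satisfies~\eqref{eq:SI} under $F_\lambda$,
so any consistent $S$ obeys
\[
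\E_{F_\lambda} S(I,Y) \le \E_{F_\lambda} S(J,Y) \qquad \text{for all } J.
\]
Both sides are affine in $\lambda$, so this persists at $\lambda = 0$. Thus
$I$ is optimal but incorrect under $F$, and $S$ is not strictly consistent.
It remains to name $F$, $G$, and $I$.

(i) Take $I = [k,k+1]$, and let $F$ and $G$ be the geometric distributions
on $\{k, k+1, \ldots\}$ with mass $1-\alpha$ and $1-\sqrt{\alpha}$ at $k$,
respectively. Their mixtures are unimodal with mode $k$. We have
$F(I) > G(I) = p$, and the intervals shorter than $I$ are single points,
whose largest probability equals $p$ under $F$ and is less than $p$ under
$G$.

(ii) Take $I = [a, b+\delta]$, and let $G$ be the image of $F$ under the
increasing affine map that takes $[a,b]$ onto $I$. Then $I$ is shortest for
$G$ but not for $F$. It is weakly shortest for $F$, since $F(I) \ge p$, and
by~\eqref{eq:jump} any interval of $F$-probability greater than $p$ is at
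least as long as $I$. \qed

\subsection*{Proof of Theorem \ref{th:MI}}

For a bounded Borel set $A$ with $\nu(A) > 0$, let
$U_A = \nu(\,\cdot \cap A)/\nu(A)$ be the uniform distribution on $A$.

\paragraph{Step 1} Let $I$ and $J$ be windows. If $A \supseteq I \cup J$,
both are modal under $U_A$, because all windows have the same measure. Hence
\[
\int_A \bigl( S(I,y) - S(J,y) \bigr) \, \mathrm{d}\nu(y) = 0.
\]
Subtracting the case $A = I \cup J$ shows that the integral vanishes over
every bounded Borel set disjoint from $I \cup J$. So
$S(I,\cdot) = S(J,\cdot)$ almost everywhere outside $I \cup J$.

Fix disjoint windows $K$ and $K'$, and let $h$ equal $S(K,\cdot)$ outside
$K$ and $S(K',\cdot)$ on $K$. Then $h$ is $\cF$-integrable, and
$S(I,\cdot) = h$ almost everywhere outside $I$, for every window $I$. After
subtracting $h$ we may assume that $S(I,\cdot) = 0$ almost everywhere
outside $I$.

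\paragraph{Step 2} Let $I$ and $J$ be \textit{remote}, in the sense that no
window meets both, and let $B \subseteq I$ and $C \subseteq J$ have positive
measure. Under $\frac12 (U_B + U_C)$ no window has probability above
$\frac12$, so both $I$ and $J$ are modal. By Step~1 the tie reads
\[
\E_{U_B} S(I,Y) = \E_{U_C} S(J,Y).
\]
As $B$ and $C$ vary independently, all these averages have one value
$-\gamma$. Thus $S(I,\cdot) = -\gamma$ almost everywhere on $I$, and
$S(J,\cdot) = -\gamma$ almost everywhere on $J$. Any two windows are remote
from a common third, so $\gamma$ is the same for all windows.

Finally, under $U_I$ the correct report $I$ has expected score $-\gamma$
and the incorrect report $J$ has expected score $0$. Hence $\gamma \ge 0$,
and $\gamma > 0$ if $S$ is strictly consistent. \qed

\subsection*{Proof of Theorem \ref{th:Gauss}}

Suppose that $S$ is strictly consistent. Each $S(I,\cdot)$ is integrable
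against every Gaussian density, and so is locally integrable. We say that
an interval $I$ of positive length \textit{fits} a distribution $P$ if
$P(I) = p$ and $P(J) \le p$ whenever $\len(J) \le \len(I)$.

\paragraph{Step 1} We show that if $P$ has a bounded density and bounded
support, and $I$ fits $P$, then $I$ is optimal under $P$.

Let $G$ be the Gaussian distribution centered at the midpoint of $I$ with
$G(I) = p$, and set $F = \lambda G + (1-\lambda) P$ for $\lambda \in (0,1)$.
Then $\SI_\alpha(F) = \{I\}$, and every interval that strictly contains $I$
has $F$-probability above $p$. Define the finite Gaussian mixtures
\[
P_n = \sum_{j \in \mathbb{Z}} P\bigl( [\tfrac{j}{n}, \tfrac{j+1}{n}) \bigr)
\, \mathcal{N}(\tfrac{j}{n}, n^{-2}),
\qquad F_n = \lambda G + (1-\lambda) P_n,
\]
and choose $I_n \in \SI_\alpha(F_n)$. The $F_n$ converge to $F$ weakly, and
hence uniformly on intervals. Therefore $\limsup \len(I_n) \le \len(I)$,
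the $I_n$ stay bounded by tightness, and each of their limit points has
$F$-probability at least $p$. It follows that $I_n \to I$, so the increasing
affine map that takes $I_n$ onto $I$ tends to the identity. The image $G_n$
of $F_n$ under this map is a finite Gaussian mixture with
$I \in \SI_\alpha(G_n)$, and $G_n \to F$ weakly.

Let $M$ bound the density of $P$, let $\rho$ bound the absolute values of
the component means of all $P_n$, and let $\varphi$ be the standard normal
density. The density of $P_n$ is at most
$M \sum_j \varphi(ny - j) \le 2M$. For $|y| \ge \rho + 1$ it is at most
$\varphi(|y| - \rho)$, as $n \varphi(ns) \le \varphi(s)$ for $|s| \ge 1$.
So the densities of $F$ and of all $G_n$ are bounded by a multiple of a
single Gaussian density $g$. Approximating $S(J,\cdot)$ in $L^1(g)$ by
bounded continuous functions gives $\E_{G_n} S(J,Y) \to \E_F S(J,Y)$ for
every $J$. Thus $I$ is optimal under $F$, and we let $\lambda \to 0$.

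\paragraph{Step 2} From now on $I = [0,3]$, $J = [0,4]$, and $K = [2,6]$.
We consider only non-integer points that are Lebesgue points of
$S(I,\cdot)$, $S(J,\cdot)$, and $S(K,\cdot)$, which discards a null set.
Let $P$ be supported on finitely many such points. If one of the three
intervals fits $P$, it also fits the convolution of $P$ with the uniform
distribution on $[-\eta,\eta]$ for small $\eta$. By Step~1 and
$\eta \to 0$, its expected score under $P$ is the smallest of the three.
In particular, two of them tie if both fit $P$.

Let $t = \frac12 \min(p,\alpha)$, and let $Q$ be uniform on a finite set of
at least $2/p$ points that exceed $10$ and are more than $4$ apart. With
$\delta_y$ denoting the point mass at $y$, put
\begin{align*}
P_m &= p \delta_m + \alpha Q, \\
P_{m,y} &= P_m + t(\delta_y - Q), \\
P_{u,m,v} &= P_m + t(\delta_u + \delta_v - \delta_m - Q).
\end{align*}
Write $D = S(J,\cdot) - S(K,\cdot)$ and $r = \E_Q D(Y)$, and let
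$m \in (2,4)$. Both $J$ and $K$ fit each of the following distributions.
\begin{enumerate}[label=(\roman*)]
\item $P_m$. Hence $D$ equals a constant $d$ on $(2,4)$, and
  $pd + \alpha r = 0$.
\item $P_{m,y}$, if $y \notin [0,6]$ and $|y - m| > 4$. Every
  $y \notin [0,6]$ admits such an $m$, so $D = r$ outside $[0,6]$.
\item $P_{u,m,v}$, if $u \in (0,2)$, $v \in (4,6)$, and $v - u > 4$. Hence
  $D(u) - d = r - D(v)$. Any two values of $u$ admit a common $v$, and
  every $v$ admits some $u$. So there is a constant $\gamma$ such that
  $D = d + \gamma$ on $(0,2)$ and $D = r - \gamma$ on $(4,6)$.
\end{enumerate}
For the Gaussian distribution $G$ with $\SI_\alpha(G) = \{J\}$, strict
consistency now gives
\[
0 > \E_G D(Y) = pd + \alpha r + \gamma \bigl( G(J) - G(K) \bigr)
= \gamma \bigl( p - G(K) \bigr).
\]
As $G(K) < p$, we conclude that $\gamma < 0$.

\paragraph{Step 3} Choose $u \in (0,1)$, $m \in (2,\frac52)$, and
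$v \in (\frac{11}{2},6)$, and write $D' = S(I,\cdot) - S(K,\cdot)$. Both $I$
and $K$ fit $P_m$ and $P_{u,m,v}$, and $I$ fits $P_{m,v}$. Therefore
\[
D'(u) - D'(m) = \E_Q D'(Y) - D'(v) \ge 0.
\]
Both $I$ and $J$ fit $P_m$ and $P_u$, so
$D' - D = S(I,\cdot) - S(J,\cdot)$ takes the same value at $u$ and at $m$.
Hence $\gamma = D(u) - D(m) = D'(u) - D'(m) \ge 0$, contrary to Step~2. \qed

\begin{thebibliography}{9}

\bibitem[Askanazi et~al.(2018)]{Askan2018}
Askanazi, R., Diebold, F.~X., Schorfheide, F. and Shin, M. (2018).
On the comparison of interval forecasts.
\textit{Journal of Time Series Analysis}, 39, 953--965.

\bibitem[Brehmer and Gneiting(2021)]{BG2021}
Brehmer, J.~R. and Gneiting, T. (2021).
Scoring interval forecasts: Equal-tailed, shortest, and modal interval.
\textit{Bernoulli}, 27, 1993--2010. arXiv:2007.05709.

\bibitem[Brehmer and Strokorb(2019)]{BS2019}
Brehmer, J.~R. and Strokorb, K. (2019).
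Why scoring functions cannot assess tail properties.
\textit{Electronic Journal of Statistics}, 13, 4015--4034.

\bibitem[Fissler et~al.(2021)]{Fiss2021}
Fissler, T., Frongillo, R., Hlavinov\'a, J. and Rudloff, B. (2021).
Forecast evaluation of quantiles, prediction intervals, and other
set-valued functionals.
\textit{Electronic Journal of Statistics}, 15, 1034--1084.

\bibitem[Frongillo and Kash(2019)]{FK2019}
Frongillo, R. and Kash, I.~A. (2019).
General truthfulness characterizations via convex analysis.
arXiv:1211.3043.

\bibitem[Gneiting(2011)]{Gneit2011}
Gneiting, T. (2011).
Making and evaluating point forecasts.
\textit{Journal of the American Statistical Association}, 106, 746--762.

\bibitem[Gneiting(2017)]{Gneit2017}
Gneiting, T. (2017).
When is the mode functional the Bayes classifier?
\textit{Stat}, 6, 204--206.

\bibitem[Heinrich-Mertsching and Fissler(2022)]{HF2022}
Heinrich-Mertsching, C. and Fissler, T. (2022).
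Is the mode elicitable relative to unimodal distributions?
\textit{Biometrika}, 109. Lemma numbering as in arXiv:2109.00464.

\bibitem[Lambert and Shoham(2009)]{LS2009}
Lambert, N.~S. and Shoham, Y. (2009).
Eliciting truthful answers to multiple-choice questions.
In \textit{Proceedings of the 10th ACM Conference on Electronic Commerce},
109--118.

\end{thebibliography}

\end{document}
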